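\documentclass[reqno,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[left=1.1in,right=1.1in,top=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\ve}{\varepsilon}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}

\title[Fast diffusion with critical source]{Positive Type II blow up solutions for the fast diffusion equation with critical source in dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

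\begin{abstract}
We study the Dirichlet problem for the Sobolev critical equation
$$u_t=\Delta u^m+u^{5m},\qquad \tfrac13<m<1,$$
in a smooth bounded domain $\Omega\subset\R^3$. Given $k$ points whose Green--Robin matrix is positive definite, we find a positive solution which blows up at a finite time $T$ at these points and tends to zero everywhere else. Its maximum is comparable to
$$(T-t)^{-\frac1{1-m}},\qquad \frac{|\log(T-t)|^2}{(T-t)^2},\qquad (T-t)^{-\frac1{3m-1}}$$
for $m>\frac12$, $m=\frac12$ and $m<\frac12$, respectively. Thus positive solutions can have Type II and incomplete blow-up at the Sobolev exponent. We also prove that every radial threshold solution in a ball has Type II blow-up in finite time. This is the opposite of the known behavior for $m=1$.
\end{abstract}

\maketitle
{\hypersetup{linkcolor=black}\tableofcontents}

\section{Introduction}

This paper is concerned with the fast diffusion equation with a critical source
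\begin{equation}\label{eq}
\begin{cases}
u_t=\Delta u^m+u^{5m}&\text{in }\Omega\times(0,T),\\
u=0&\text{on }\partial\Omega\times(0,T),\\
u(\cdot,0)=u_0\ge0&\text{in }\Omega,
\end{cases}
\end{equation}
where $\Omega\subset\R^3$ is a smooth bounded domain and $\frac13<m<1$. This is the case $n=3$, $p=p_S$ of the quasilinear heat equation
\begin{equation}\label{general}
u_t=\Delta u^m+u^p,\qquad p_S:=m\,\frac{n+2}{n-2}.
\end{equation}
Blow-up at a finite time $T$ is of Type I if $(T-t)^{\frac1{p-1}}\|u(\cdot,t)\|_{L^\infty}$ stays bounded, and of Type II otherwise. We address two questions. Can a positive solution have Type II blow-up when $p=p_S$? Does the solution on the threshold between decay and blow-up exist for all time?

\medskip

In terms of $v=u^m$, problem \eqref{eq} is a gradient flow of
$$E(v)=\int_\Omega\Big(\frac12|\nabla v|^2-\frac16v^6\Big)dx.$$
By \cite{CGS}, the positive solutions of $\Delta v+v^5=0$ in $\R^3$ are the bubbles
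$$U_{\la,\xi}(x)=\frac1\la U\Big(\frac{x-\xi}{\la^2}\Big),\qquad U(y)=\frac{\alpha}{(1+|y|^2)^{1/2}},\qquad\alpha=3^{1/4}.$$
They have the common energy $E_*=\frac13\int_{\R^3}U^6$. We denote by $P\phi$ the function $\phi$ minus the harmonic extension to $\Omega$ of its boundary values.

Let $G(x,y)=|x-y|^{-1}-H(x,y)$ be the Dirichlet Green function of $\Omega$. For distinct points $q=(q_1,\dots,q_k)$ of $\Omega$, the Green--Robin matrix $M(q)$ has entries
$$M_{jj}=H(q_j,q_j),\qquad M_{ij}=-G(q_i,q_j)\quad(i\ne j).$$
It is always positive definite for $k=1$. For any $k$, it is positive definite when the $q_j$ are close to distinct boundary points. Set
\begin{equation}\label{rate}
\la_0(t)=\begin{cases}
(T-t)^{\frac m{1-m}}&\text{if }\frac12<m<1,\\
(T-t)\,|\log(T-t)|^{-1}&\text{if }m=\frac12,\\
(T-t)^{\frac m{3m-1}}&\text{if }\frac13<m<\frac12.
\end{cases}
\end{equation}
Our first theorem answers the first question.

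\begin{theorem}\label{thm1}
Let $\frac13<m<1$ and let $M(q)$ be positive definite. There are positive solutions of \eqref{eq}, with $u_0^m\in C^\infty(\overline\Omega)$ and with arbitrarily small blow-up time $T$, whose blow-up set is $\{q_1,\dots,q_k\}$. They have the form
\begin{equation}\label{form}
u^m(\cdot,t)=\sum_{j=1}^kPU_{\la_j(t),\xi_j(t)}+w(\cdot,t),
\end{equation}
and the following properties hold as $t\nearrow T$.
\begin{enumerate}
\item[(i)] $\la_j(t)\asymp\la_0(t)$ and $|\xi_j(t)-q_j|+\|\nabla w(\cdot,t)\|_{L^2}\lesssim\la_0(t)$.
\item[(ii)] $\|u(\cdot,t)\|_{L^\infty}\asymp\la_0(t)^{-1/m}$. In particular, the blow-up is of Type II.
\item[(iii)] $u(\cdot,t)\to0$ locally uniformly in $\overline\Omega\setminus\{q_1,\dots,q_k\}$.
\item[(iv)] If $k=1$ and $m\le\frac12$, then $\la_1(t)/\la_0(t)$ converges to the positive constant in \eqref{constant}.
\end{enumerate}
\end{theorem}

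This blow-up is incomplete. Indeed, the solutions with the truncated sources $\min\{u^{5m},L\}$ lie below $u$, so by (iii) they vanish for $t\ge T$. Hence the minimal continuation of $u$ after $T$ is zero.

The next theorem answers the second question. No closeness to a bubble is assumed.

\begin{theorem}\label{thm2}
Let $\frac13<m<1$ and $0\le\phi\in H^1_0(\Omega)\cap C(\overline\Omega)$, $\phi\not\equiv0$. Let $u_\theta$ solve \eqref{eq} with $u_0^m=\theta\phi$. Assume that either
\begin{enumerate}
\item[(a)] $\Omega$ is a ball and $\phi$ is radial, or
\item[(b)] $\Omega$ is star-shaped and $\sup_{\theta>0}E(\theta\phi)<2E_*$.
\end{enumerate}
Then there is $\theta^*\in(0,\infty)$ such that $u_\theta$ is bounded and vanishes in finite time for $\theta<\theta^*$, and blows up in finite time for $\theta\ge\theta^*$. The blow-up of $u_{\theta^*}$ is of Type II.
\end{theorem}

When $m=1$, equation \eqref{general} is the Fujita equation. For $p<p_S$, Giga and Kohn \cite{GK} proved that positive solutions in convex domains have Type I blow-up. For $p=p_S$, Type II blow-up of positive solutions was excluded in the radial case by Filippas, Herrero and Vel\'azquez \cite{FHV} and Matano and Merle \cite{MM}, and for $n\ge7$ by Wang and Wei \cite{WW}. Miura, Takahashi and Zhou \cite{MTZ} recently removed the sign condition in $\R^n$, $n\ge7$. Type II solutions do exist for $3\le n\le6$ \cite{dPMW,dPMWZZ,Harada,Schweyer}, but these examples change sign. Naito and Suzuki \cite{NS} obtained Type II blow-up for $n=3$ in domains that shrink in time. To our knowledge, Theorem \ref{thm1} gives the first positive Type II solutions of \eqref{general} with $p=p_S$ in a fixed domain, for any $m$ and $n$.

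\medskip

Unbounded threshold solutions were found by Ni, Sacks and Tavantzis \cite{NST} as global weak solutions, and it was left open whether they stay regular. Galaktionov and V\'azquez \cite{GV} studied continuation after blow-up for \eqref{general}. When $m+p>2$, they proved complete blow-up for a wide class of data in $\R^n$ if $p\le p_S$, and found incomplete blow-up for $p>p_S$; see also Baras and Cohen \cite{BC}. They also showed that for $m=1$ and $p=p_S$ the radially decreasing threshold solutions in a ball are global and blow up in infinite time. The rates were obtained by Galaktionov and King \cite{GKing}. Nonradial solutions of this kind were constructed by Cort\'azar, del Pino and Musso \cite{CdPM} for $n\ge5$, under the same condition on $M(q)$ as ours, and by Ageno and del Pino \cite{AdP} for $n=3$. Theorems \ref{thm1} and \ref{thm2} show that this picture fails for the three-dimensional Dirichlet problem as soon as $m$ drops below $1$.

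\medskip

Bubbles also occur for the fast diffusion equation without a source when $m=\frac{n-2}{n+2}$; see Sire, Wei and Zheng \cite{SWZ} and Jin and Xiong \cite{JX}. There the solution itself tends to zero uniformly, and only a rescaled solution blows up.

\medskip

As in the gluing constructions of \cite{CdPM,SWZ}, we split the solution into bubbles and a remainder, and the outer field drives the scales. Since the outer equation is singular and its solution vanishes at time $T$, we estimate the remainder by energy methods. The main estimate is a {\L}ojasiewicz inequality near the bubbles, of the type introduced by Topping \cite{Topping} for the harmonic map flow. Here its exponent forces a finite lifespan. We then show that no bubble collapses before the outer field has vanished. For $m>\frac12$ this uses an almost monotone quotient, modelled on that of Berryman and Holland \cite{BH}. For $m\le\frac12$ it uses a reduced equation for the scales. The unstable modes and the blow-up points are fixed by topological shooting, in the spirit of \cite{CMM}.

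\medskip

Section \ref{s2} contains the ansatz and its error estimates, and Section \ref{s3} explains the rate \eqref{rate} formally. Section \ref{s4} gives the linear theory near the bubbles, and Section \ref{s5} treats the outer problem. The a priori estimates for the parameters are proved in Section \ref{s6}. Theorems \ref{thm1} and \ref{thm2} are proved in Sections \ref{s7} and \ref{s8}.

\medskip

{\bf Notations:}
\begin{enumerate}
\item[(1)] $\ga=\frac1m\in(1,3)$, $\beta=\frac{\ga+1}2$, $\kappa=4\pi\alpha^2$ and $v=u^m$.
\item[(2)] $\|\cdot\|_s$ is the norm of $L^s(\Omega)$ and $\|\phi\|=\|\nabla\phi\|_2$. Functions in $H^1_0(\Omega)$ are extended by zero.
\item[(3)] $f\lesssim g$ means $f\le Cg$ with $C$ independent of time and of the small parameters. We write $f\asymp g$ if $f\lesssim g\lesssim f$.
\item[(4)] For small $r>0$, $\omega(r)$ equals $r^{\ga+1}$ if $\ga<2$, $r^3|\log r|$ if $\ga=2$, and $r^{5-\ga}$ if $\ga>2$. Thus $r^{\ga+1}\le\omega(r)=o(r^2)$.
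\end{enumerate}

\section{Approximate solutions and error estimates}\label{s2}

\subsection{Bounded solutions}
Problem \eqref{eq} reads
$$\partial_tv^\ga=S(v):=\Delta v+v^5.$$
We use the following standard facts; see \cite{DiB,Filo,Vazquez}. For $0\le v_0\in H^1_0(\Omega)\cap C(\overline\Omega)$ there is a unique maximal weak solution $v\in C(\overline\Omega\times[0,T))$, which is unbounded if $T<\infty$. At each positive time it is either positive in $\Omega$ or identically zero. Bounded sub- and supersolutions obey the comparison principle. Moreover $v(t)\in H_0^1$, $v^\beta\in H^1_{loc}([0,T);L^2)$, and for $0\le s\le t<T$,
\begin{equation}\label{energy}
E(v(t))+\int_s^tD\,d\tau\le E(v(s)),\qquad D:=\frac\ga{\beta^2}\|\partial_tv^\beta\|_2^2.
\end{equation}
For a.e.\ $t$ we have $S(v)=v^{\beta-1}g$ with $\|g\|_2^2=\ga D$. Hence, with $A(t):=\|v^\beta\|_2$,
\begin{equation}\label{CS}
|\ip{S(v)}\phi|\le(\ga D)^{1/2}\Big(\int v^{\ga-1}\phi^2\Big)^{1/2},\qquad|\dot A|\le\beta(D/\ga)^{1/2}.
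\end{equation}

\begin{lemma}\label{dep}
Let $v$ be a solution, $t_0<T$ and $\ve>0$. There is $\theta_0>1$ with the following property. If $\theta_0^{-1}v_0\le\hat v_0\le\theta_0v_0$, then the solution $\hat v$ exists on $[0,t_0]$ and $|\hat v-v|\le\ve$ there. Also $\hat v(\cdot,\hat t)\ge(1-\ve)v(\cdot,t_0)$ for some $\hat t$.
\end{lemma}

\begin{proof}
Let $v\le K$ on a slightly longer time interval. Solve $\ga\theta^{\ga-1}\dot\theta=K^{5-\ga}(\theta^5-\theta)$ and $\dot\tau=\theta^{1-\ga}$, $\tau(0)=0$. Then $\bar v=\theta(t)v(x,\tau(t))$ satisfies
$$\partial_t\bar v^\ga-S(\bar v)=(\theta^5-\theta)\,v^\ga\,(K^{5-\ga}-v^{5-\ga}).$$
It is a supersolution if $\theta(0)=\theta_0$ and a subsolution if $\theta(0)=\theta_0^{-1}$. As $\theta_0\to1$, we have $\theta\to1$ and $\tau(t)\to t$ locally uniformly. The claims follow by comparison.
\end{proof}

The equation and the integral $\int D\,dt$ are invariant under the scaling
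\begin{equation}\label{scaling}
v\mapsto L^{-1}v(x_0+L^{-2}x,\,t_0+L^{\ga-5}t).
\end{equation}

\begin{lemma}\label{reg}
The following hold with constants independent of $\Omega$.
\begin{enumerate}
\item[(a)] Let $0<h<K$ and $r\le1$. If $v\le K$ on $Q_r=B_r(x_0)\times(t_0-r^2,t_0]$, then
$$v(x_0,t_0)^\ga\le h^\ga+C(h,K)\big(|\{v>h\}\cap Q_r|/|Q_r|\big)^{1/3}.$$
\item[(b)] There are $\ve_0,C_0>0$ such that, for any $K>0$, we have $v(x_0,t_0)\le C_0K$ whenever
$$\|(v(t)-K)_+\|_{L^6(B_{K^{-2}}(x_0))}\le\ve_0\quad\text{for }0\le t_0-K^{\ga-5}\le t\le t_0.$$
\end{enumerate}
\end{lemma}

\begin{proof}
The function $z=(u-h^\ga)_+$ vanishes near $\partial\Omega$. It satisfies
$$z_t-\operatorname{div}(a\nabla z)\le K^5\mathbf 1_{\{z>0\}}\quad\text{in }Q_r,\qquad a=m\max\{u,h^\ga\}^{m-1}.$$
The coefficient $a$ is bounded above and below in terms of $h$ and $K$. So (a) is the local maximum principle \cite{AS}, with the right-hand side measured in $L^3$.

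For (b), scale so that $K=1$, and suppose that $L=v(x_0,t_0)>C_0$. If $v>2L$ at some point of $B_{L^{-2}}(x_0)\times(t_0-L^{\ga-5},t_0]$, move to that point and repeat. For large $C_0$ all these cylinders lie in the original unit cylinder, and the process stops because $v$ is bounded there. Apply \eqref{scaling} at the last point. We get a solution with $v(0,0)=1$, $v\le2$ on $Q_1$, and $|\{v>\frac12\}\cap Q_1|\le(4\ve_0)^6$. For small $\ve_0$ this contradicts (a).
\end{proof}

\subsection{The ansatz and its error}
Fix $\rho>0$ so small that the balls $B_j=B_{4\rho}(q_j)$ have disjoint closures in $\Omega$, and that $M=M(\xi)$ is uniformly positive definite for $|\xi_j-q_j|\le\rho$. For such $\xi$ and small $\la=(\la_1,\dots,\la_k)$, put
$$U_j=U_{\la_j,\xi_j},\qquad\Theta=\sum_jPU_j,\qquad Z_j=\la_j\partial_{\la_j}U_j=U_j\,\frac{|x-\xi_j|^2-\la_j^4}{|x-\xi_j|^2+\la_j^4}.$$
Direct integration gives
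\begin{equation}\label{norms}
\|U_j\|_s\asymp\la_j\ \ (s<3),\qquad\|U_j\|_s^s\asymp\la_j^{6-s}\ \ (s>3),\qquad\|U_j\|_{\ga+1}^{\ga+1}\asymp\omega(\la_j).
\end{equation}
For $v=\Theta+w$ we write
$$\delta=|\la|+\|w\|_6,\qquad\Q(\phi,\psi)=\int_\Omega(\nabla\phi\cdot\nabla\psi-5\Theta^4\phi\psi),\qquad\Q(\phi)=\Q(\phi,\phi).$$
The next expansions are of a classical type \cite{BLR,Rey}. The $\la_j$ need not be comparable.

\begin{lemma}\label{expand}
If $\delta$ is small and $\phi\in H^1_0$, then
\begin{align}
2(E(v)-kE_*)&=\kappa\ip{M\la}\la+\Q(w)+O(\delta^3),\label{e1}\\
\ip{S(v)}\phi&=-\Q(w,\phi)+O(\delta^2\|\phi\|_6),\label{e2}\\
\ip{S(v)}{PZ_j}&=-\kappa\la_j(M\la)_j+O\Big(\delta^3+\sum_i\int U_i^4w^2\Big).\label{e3}
\end{align}
\end{lemma}

\begin{proof}
By the maximum principle,
$$|Z_j-PZ_j|\le U_j-PU_j\le U_j,\qquad U_j-PU_j=\alpha\la_jH(\cdot,\xi_j)+O(\la_j^5).$$
Hence $h_j:=U_j-\Theta=\alpha(M\la)_j+O(|\la||x-\xi_j|+|\la|^5)$ in $B_j$, while $U_j\asymp\la_j$ in $\Omega\setminus B_j$. Let $\Sigma=\sum U_i$, so that $\Sigma\gtrsim|\la|$. Since $S(\Theta)=\Theta^5-\sum U_i^5$, we have
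\begin{gather*}
|S(\Theta)|+|\Theta^4PZ_j-U_j^4Z_j|\lesssim|\la|\Sigma^4,\qquad\Big|\Theta^4-\sum U_i^4\Big|\lesssim|\la|\Sigma^3,\\
S(\Theta)PZ_j=-5U_j^4Z_jh_j\mathbf 1_{B_j}+O(|\la|^2\Sigma^4).
\end{gather*}
The first line and \eqref{norms} give
\begin{equation}\label{err}
\|S(\Theta)\|_{6/5}+\|\Theta^4PZ_j-U_j^4Z_j\|_{6/5}+\Big\|\Theta^4-\sum U_i^4\Big\|_{3/2}\lesssim|\la|^2.
\end{equation}
We have $5\int_{\R^3}U_j^4Z_j=\la_j\partial_{\la_j}\int_{\R^3}U_j^5=4\pi\alpha\la_j$ and $\int U_j^5|x-\xi_j|\lesssim\la_j^3$. So the second line gives
$$-\la_j\partial_{\la_j}E(\Theta)=\int S(\Theta)PZ_j=-\kappa\la_j(M\la)_j+O(|\la|^4).$$
Integrating along the ray $s\la$, $0<s\le1$, we find $E(\Theta)=kE_*+\frac\kappa2\ip{M\la}\la+O(|\la|^4)$. Finally,
$$S(v)=S(\Theta)+\Delta w+5\Theta^4w+O(\Theta^3w^2+|w|^5),$$
and $\Q(w,PZ_j)=5\int(U_j^4Z_j-\Theta^4PZ_j)w=O(\delta^3)$. The three formulas follow from \eqref{err} and H\"older's inequality.
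\end{proof}

\section{Formal derivation of $\la_0(t)$}\label{s3}

This section is only a guide and is not used in the proofs. Take $k=1$ and $v\approx PU_{\la(t),q}$. By \eqref{e1} the excess energy is of order $\la^2$. By \eqref{norms} the dissipation $\ga\int v^{\ga-1}v_t^2$ is of order $\omega(\la)\dot\la^2/\la^2$. The energy balance then suggests
$$-\dot\la\asymp\frac{\la^3}{\omega(\la)},\qquad T-t\asymp\frac{\omega(\la)}{\la^2}.$$
Inverting this relation gives \eqref{rate}. For $\ga>2$ the dissipation takes place in the core of the bubble. For $\ga<2$ it takes place at distances of order one, and there the remainder $w$ is as large as the bubble.

\section{The linear theory of the inner problem}\label{s4}

\subsection{The unstable mode and coercivity}
The form $\Q_0(\phi)=\int_{\R^3}(|\nabla\phi|^2-5U^4\phi^2)$ on $\dot H^1(\R^3)$ has Morse index one, and its kernel is spanned by
$$Z^0=-U-2y\cdot\nabla U,\qquad Z^l=-\partial_{y_l}U\quad(l=1,2,3);$$
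see \cite{BE,Rey}.

\begin{lemma}\label{eigen}
There are $\nu>0$ and a smooth radial function $Y>0$ such that
$$\Delta Y+5U^4Y=\nu\ga U^{\ga-1}Y\quad\text{in }\R^3.$$
Both $Y$ and $\nabla Y$ decay faster than any power, and $\int U^{\ga-1}YZ^l=0$ for $0\le l\le3$.
\end{lemma}

\begin{proof}
Minimize $\Q_0$ among radial $\phi\in\dot H^1$ with $\ga\int U^{\ga-1}\phi^2\le1$. The infimum $-\nu$ is finite because $U^4\lesssim U^{\ga-1}$. It is negative because $\Q_0(U)<0$ and $C_c^\infty$ is dense. It is attained because $\int U^4\phi^2$ is weakly continuous. A nonnegative minimizer $Y$ solves the equation, is positive, and tends to zero at infinity. Since $\ga<3$, we have $|y|^2U^{\ga-1}\to\infty$. Hence every negative power of $|y|$ is a supersolution for large $|y|$, which gives the decay. The orthogonality follows by testing with $Z^l$.
\end{proof}

Choose $\zeta_0,\dots,\zeta_3\in C_c^\infty(B_1(0))$ with $\ga\int U^{\ga-1}Z^l\zeta_i=\delta_{il}$, and set $\zeta_4=Y$. For a function $\phi$ on $\Omega$, define
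$$\tilde\phi_j(y)=\la_j\phi(\xi_j+\la_j^2y),\qquad\Lambda_{ij}(\phi)=\ga\int_{\R^3}U^{\ga-1}\zeta_i\tilde\phi_j\,dy\quad(0\le i\le4).$$

\begin{lemma}\label{coerc}
There are $c,C>0$ such that, for small $|\la|$ and all $\phi\in H_0^1$,
$$\Q(\phi)\ge c\|\phi\|^2-C\sum_{i,j}\Lambda_{ij}(\phi)^2.$$
\end{lemma}

\begin{proof}
Otherwise there is a sequence with $|\la|\to0$, $\|\phi\|=1$, $\Q(\phi)\le o(1)$ and $\Lambda_{ij}(\phi)\to0$. Let $\phi^j$ be weak limits of $\tilde\phi_j$. The balls $B_j$ are disjoint, so $\sum\int|\nabla\phi^j|^2\le1$. By \eqref{err}, $5\sum\int U^4(\phi^j)^2\ge1$. Thus $\sum\Q_0(\phi^j)\le0$.

Each $\phi^j$ is $\Q_0$-orthogonal to $Y$, and $\Q_0(Y)<0$. Since the index is one, $\Q_0(\phi^j)\ge0$, with equality only if $\phi^j$ lies in the kernel. So every $\phi^j$ lies in the kernel, and the conditions with $i\le3$ give $\phi^j=0$. This contradicts $5\sum\int U^4(\phi^j)^2\ge1$.
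\end{proof}

\subsection{The orthogonality conditions}
Let $\chi_j\in C_c^\infty(B_j)$ equal $1$ on $B_{2\rho}(q_j)$. For $v=\Theta+w\ge0$ and $0\le i\le4$, set
$$\zeta_{ij}(x)=\frac{\chi_j(x)}{\la_j}\,\zeta_i\Big(\frac{x-\xi_j}{\la_j^2}\Big),\qquad F_{ij}=\la_j^{\ga-5}\int_\Omega v^\ga\zeta_{ij}\,dx-\int_{\R^3}U^\ga\zeta_i\,dy.$$
On the rescaled ball $B_j$ we have $\tilde v_j=U+\tilde w_j+O(|\la|^2)$. Also, for $s\ge-U$,
$$|(U+s)^\ga-U^\ga-\ga U^{\ga-1}s|\lesssim U^{\ga-2}s^2+U^{\ga-3}|s|^3.$$
Since $\zeta_i$ decays rapidly, it follows that
\begin{equation}\label{F1}
F_{ij}=\Lambda_{ij}(w)+O(\delta^2).
\end{equation}
Now differentiate $F_{ij}$ in the parameters with $v$ fixed, replace $\tilde v_j$ by $U$, and integrate by parts. This gives
\begin{equation}\label{F2}
(\la_j\partial_{\la_j},\,\la_j^2\nabla_{\xi_j})F_{ij}=-\Big(\ga\int U^{\ga-1}Z^l\zeta_i\Big)_{l=0}^3+O(\delta)=-(\delta_{il})_{l=0}^3+O(\delta).
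\end{equation}
For $i=4$ the main term is zero, by Lemma \ref{eigen}.

Suppose that $\delta$ is small for some parameters $(\la',\xi')$. By \eqref{F2} and the inverse function theorem, there are parameters $(\la,\xi)$ with
\begin{equation}\label{orth}
F_{ij}=0\qquad(0\le i\le3,\ 1\le j\le k)
\end{equation}
and
\begin{equation}\label{shift}
|\la_j/\la_j'-1|+|\xi_j-\xi_j'|/(\la_j')^2\lesssim\max_{i\le3}|F_{ij}(\la',\xi')|.
\end{equation}
They are unique among parameters with small $\delta$, because two sums $\Theta$ that are close in $L^6$ have close parameters in the sense of \eqref{shift}.

Fix a small $\delta_1>0$. Let $\mathcal U$ be the set of nonnegative $v\in L^6$ that admit parameters with \eqref{orth}, $\delta<\delta_1$ and $|\xi_j-q_j|<\rho$. This set is relatively open, and the parameters are continuous on it. The unstable coordinates are $a_j:=F_{4j}$.

\begin{prop}\label{mod}
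While a solution stays in $\mathcal U$, the functions $\la,\xi,a$ are locally absolutely continuous. With $\mathbf m_j=(\dot\la_j/\la_j,\ \dot\xi_j/\la_j^2)$, we have for a.e.\ $t$
\begin{equation}\label{modeq}
|\mathbf m_j|\lesssim\la_j^{\frac{\ga-5}2}D^{1/2},\qquad\la_j^{5-\ga}\dot a_j=\nu a_j+O(\delta^2).
\end{equation}
\end{prop}

\begin{proof}
The functions $F_{ij}$ are smooth in the parameters and affine in $u=v^\ga$, and $u\in H^1_{loc}([0,T);L^2)$. This gives the absolute continuity. By \eqref{F2},
$$\dot F_{ij}=\la_j^{\ga-5}\ip{S(v)}{\zeta_{ij}}-\sum_{l=0}^3\big(\delta_{il}+O(\delta)\big)(\mathbf m_j)_l.$$
For $i\le3$ the left side is zero. The first estimate follows from \eqref{CS}, since $\int v^{\ga-1}\zeta_{ij}^2\lesssim\la_j^{5-\ga}$. Next, \eqref{e2} and \eqref{err} give
$$\ip{S(v)}{\zeta_{ij}}=\int\tilde w_j(\Delta\zeta_i+5U^4\zeta_i)\,dy+O(\delta^2).$$
For $i\le3$ this is $O(\delta)$, so $|\mathbf m_j|\lesssim\la_j^{\ga-5}\delta$. For $i=4$ it equals $\nu a_j+O(\delta^2)$, by \eqref{F1}. This proves the second formula.
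\end{proof}

\section{The outer problem and the initial data}\label{s5}

\subsection{The outer quotient}
Let $\ga<2$, so that $G(\cdot,q_j)\in L^{\ga+1}$. Consider the pairs $(\ell,z)\in[0,\infty)^k\times H_0^1$ for which
$$V=\alpha\sum_j\ell_jG(\cdot,q_j)+z$$
is nonnegative and not identically zero. Define
$$J(\ell,z)=\frac{\kappa\ip{M(q)\ell}\ell+\|z\|^2}{\|V\|_{\ga+1}^2},\qquad J_0=\inf\Big\{J(\ell,z):\min_j\ell_j=0\Big\}.$$
The numerator is the quadratic form of a Laplacian with point interactions at the $q_j$; compare \cite{AGHH}. The next lemma says that it is cheaper to use all $k$ poles.

\begin{lemma}\label{outer}
There is a pair $(\ell,z)$ with $J(\ell,z)<J_0$ such that $|\ell|=1$, all $\ell_j>0$, $z\in C_c^\infty(\Omega\setminus\{q_1,\dots,q_k\})$, and $V>0$ in $\Omega$.
\end{lemma}

\begin{proof}
The embedding $H^1_0\subset L^{\ga+1}$ is compact, so $J_0$ is positive and attained. Let a minimizer have $\ell_j=0$, and replace $\ell_j$ by a small $s>0$. The numerator changes by $2\kappa s(M\ell)_j+O(s^2)$, and $(M\ell)_j\le0$. The denominator increases by at least $cs$, since $G>0$. So the new pair has $J<J_0$.

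By Hardy's inequalities, $z$ is the limit in $H_0^1$ of functions $\chi z$, where $0\le\chi\le1$ has compact support in $\Omega\setminus\{q_1,\dots,q_k\}$. This cut-off preserves $V\ge0$. So does a radial mollification of $\chi z$, because $G(\cdot,q_j)$ is harmonic near its support. Finally, increase every $\ell_j$ slightly and normalize.
\end{proof}

\subsection{The initial data}
If $\ga<2$, fix $(\ell,z)$ as in Lemma \ref{outer}. If $\ga\ge2$, let $\ell=k^{-1/2}(1,\dots,1)$ and $z=0$. Fix $\zeta_*\in C_c^\infty(\{|y|>1\})$ with $\ga\int U^{\ga-1}Y\zeta_*=1$.

Let $\ve>0$ be small, and let $\mathbf b=(b,d)$ range over the cube $\mathcal B=[-1,1]^k\times[-1,1]^{3k}$. Put $\la'=\ve\ell$, $\xi'=q+\ve^{1/2}d$ and
\begin{equation}\label{data}
v_0=\sum_{j=1}^k\Big[PU_{\la_j',\xi_j'}+\ve^{3/2}\,\frac{b_j}{\la_j'}\,\zeta_*\Big(\frac{x-\xi_j'}{(\la_j')^2}\Big)\Big]+\ve z.
\end{equation}
On the support of $z$ we have $v_0/\ve\to V>0$ uniformly, and the terms with $\zeta_*$ are small compared with the bubbles. Hence $v_0$ is smooth, positive in $\Omega$, and has nonzero normal derivative. It depends continuously on $\mathbf b$ in $C^1(\overline\Omega)$. By Lemma \ref{dep}, the solution depends continuously on $\mathbf b$ in the uniform norm on compact time intervals.

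By \eqref{F1}, at $(\la',\xi')$ we have $F_{ij}=O(\ve^2)$ for $i\le3$ and $F_{4j}=\ve^{3/2}b_j+O(\ve^2)$. Thus $v_0\in\mathcal U$, and \eqref{shift} gives
\begin{equation}\label{init}
\begin{gathered}
\la(0)=\ve\ell+O(\ve^3),\qquad\xi(0)=\xi'+O(\ve^4),\\
a(0)=\ve^{3/2}b+O(\ve^2),\qquad\|w(0)-\ve z\|\lesssim\ve^{3/2}.
\end{gathered}
\end{equation}
Define
$$X(t)=\Big(\frac{a(t)}{|\la(t)|^{3/2}},\ \frac{\xi(t)-q}{|\la(t)|^{1/2}}\Big)\in\R^{4k}.$$
Then $X(0)=\mathbf b+o(1)$ as $\ve\to0$. Let $T_*=T_*(\mathbf b)$ be the supremum of the times $t<T$ such that $v\in\mathcal U$ and $\max_i|X_i|<2$ on $[0,t]$.

\section{The parameter problems}\label{s6}

In this section all times lie in $[0,T_*)$, and the constants do not depend on $\ve$ or $\mathbf b$.

\subsection{The dissipation estimate}
By \eqref{F1}, \eqref{orth} and $|a_j|\le2|\la|^{3/2}$,
\begin{equation}\label{Lam}
\Lambda_{ij}(w)=O(\delta^{3/2}).
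\end{equation}
So Lemma \ref{coerc} gives $\Q(w)\ge c\|w\|^2-C\delta^3$. Since $\delta_1$ is small, \eqref{e1} implies
$$e(t)^2:=E(v(t))-kE_*\asymp|\la|^2+\|w\|^2.$$
By \eqref{energy}, the positive function $e$ is nonincreasing; we do not need it to be continuous. In particular $\delta\lesssim e\lesssim\ve$. By \eqref{norms},
\begin{equation}\label{vnorm}
\|v\|_s\lesssim e\quad(0<s<3),\qquad A^2=\int v^{\ga+1}\lesssim\omega(e).
\end{equation}

\begin{prop}\label{loj}
For a.e.\ $t$ we have $D\gtrsim e^4/\omega(e)$. For $s<t$, with $\bar e=e(s)$,
\begin{gather}
t-s\lesssim\frac{\omega(\bar e)}{\bar e^2},\qquad\int_s^tD^{1/2}\lesssim\omega(\bar e)^{1/2},\qquad|\xi(t)-\xi(s)|\lesssim\bar e,\label{int1}\\
\int_s^t\big(e^3+\|w\|^2\big)\lesssim\bar e\,\omega(\bar e)+\bar e^{\ga+1}.\label{int2}
\end{gather}
\end{prop}

\begin{proof}
Since $\frac32(\ga-1)<3$, \eqref{vnorm} gives $\int v^{\ga-1}w^2\lesssim e^{\ga-1}\|w\|^2$. Take $\phi=w$ in \eqref{e2} and use \eqref{CS}. This gives
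\begin{equation}\label{west}
\|w\|^2\lesssim D^{1/2}e^{\beta-1}\|w\|+e^3.
\end{equation}
By H\"older's inequality, $\int v^{\ga-1}(PZ_j)^2\lesssim\omega(e)$. Summing \eqref{e3} over $j$, we get
$$|\la|^2\lesssim D^{1/2}\omega(e)^{1/2}+\|w\|^2+e^3.$$
As $e^{2\beta}\le\omega(e)$, these two estimates yield $e^2\lesssim D^{1/2}\omega(e)^{1/2}$.

We have $D\le-2e\dot e$ a.e., and $e$ is monotone. So for every continuous $f\ge0$,
\begin{equation}\label{chain}
\int_s^tf(e)D\,d\tau\le2\int_0^{\bar e}f(r)\,r\,dr.
\end{equation}
Apply this to the inequalities
$$1\lesssim\frac{\omega(e)}{e^4}D,\qquad D^{1/2}\lesssim\frac{\omega(e)^{1/2}}{e^2}D,\qquad e^3\lesssim\frac{\omega(e)}{e}D,\qquad\|w\|^2\lesssim e^{\ga-1}D+e^3,$$
the last of which follows from \eqref{west}. We obtain \eqref{int2} and the first two bounds in \eqref{int1}. The third follows from the second, since $|\dot\xi_j|\lesssim\la_j^{\beta-1}D^{1/2}\le D^{1/2}$ by \eqref{modeq}.
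\end{proof}

The main a priori estimate is the following.

\begin{prop}\label{ratio}
There is $c>0$ such that $\la_j(t)\ge c\,e(t)$ for all $j$ and all $t<T_*$, provided $\ve$ is small.
\end{prop}

We prove it separately for $\ga<2$ and $\ga\ge2$.

\subsection{The case $\frac12<m<1$}
Here $\ga<2$ and $\omega(e)=e^{2\beta}$. We first show that $w$ has little weight in the cores.

\begin{lemma}\label{local}
For every sufficiently small fixed $\sigma>0$,
$$\int U_j^4w^2\lesssim D^{1/2}e^{\beta+\sigma}+e^{5/2}.$$
\end{lemma}

\begin{proof}
Let $y_j=(x-\xi_j)/\la_j^2$ and $\eta=\max_j\min\{1,|y_j|^{-\sigma}\}$. Hardy's inequality gives
$$\int|\nabla\eta|^2w^2\le4k\sigma^2\|\eta w\|^2,$$
and in particular $\|\eta w\|\lesssim\|w\|$. Since $0\le\eta^{-1}-1\le\sigma|y_j|$, \eqref{Lam} gives
$$|\Lambda_{ij}(\eta w)|\lesssim e^{3/2}+\sigma\|\eta w\|.$$
Now $\Q(w,\eta^2w)=\Q(\eta w)-\int|\nabla\eta|^2w^2$. For small $\sigma$, Lemma \ref{coerc}, \eqref{e2} and \eqref{CS} therefore imply
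$$\|\eta w\|^2\lesssim|\ip{S(v)}{\eta^2w}|+e^3\lesssim D^{1/2}\|v^{\beta-1}\|_6\|\eta\|_6\|\eta w\|_6+e^3.$$
We have $\|\eta\|_6\lesssim e^{2\sigma}$. Also $\|v^{\beta-1}\|_6\lesssim e^{\beta-1}$, because $3(\ga-1)<3$. Hence $\|\eta w\|\lesssim D^{1/2}e^{\beta-1+\sigma}+e^{3/2}$. Finally,
\[\int U_j^4w^2\le\|U_j^4/\eta\|_{3/2}\|w\|_6\|\eta w\|_6\lesssim e\,\|\eta w\|.\qedhere\]
\end{proof}

\begin{lemma}\label{quot}
There is $J_1<J_0$ such that $2e^2\le J_1\|v\|_{\ga+1}^2$ on $[0,T_*)$ for all small $\ve$.
\end{lemma}

\begin{proof}
Let $W=w+\sum PZ_j$. By Lemmas \ref{expand} and \ref{local},
$$-\ip{S(v)}W=2e^2+O\big(e^{5/2}+D^{1/2}e^{\beta+\sigma}\big).$$
We have $v-W=\sum P(U_j-Z_j)$ and $U_j-Z_j=2U_j/(1+|y_j|^2)$. Hence
$$\|v-W\|_{\ga+1}\lesssim|\la|^{\frac{5-\ga}{\ga+1}}\lesssim e^{1+\sigma}$$
for small $\sigma$, since $\ga<2$. It follows that $(\int v^{\ga-1}W^2)^{1/2}\le A+Ce^{\beta+\sigma}$. Using \eqref{CS} and $A\lesssim e^\beta$, we arrive at
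$$2e^2\le(\ga D)^{1/2}\big(A+Ce^{\beta+\sigma}\big).$$
Together with the second inequality in \eqref{CS}, this gives
$$|\dot A|\le\frac{\beta D}{2e^2}\big(A+Ce^{\beta+\sigma}\big).$$
By \eqref{energy}, $d(e^{-\beta})\ge\frac\beta2e^{-\beta-2}D\,dt$ in the sense of measures. The leading terms cancel in the product rule, and
$$d(Ae^{-\beta})\ge-Ce^{\sigma-2}D\,dt.$$
By \eqref{chain}, the quantity $Ae^{-\beta}=(\|v\|_{\ga+1}/e)^\beta$ is at least its initial value minus $C\ve^\sigma$. By \eqref{init} and \eqref{e1}, $2e(0)^2/\|v_0\|_{\ga+1}^2\to J(\ell,z)<J_0$ as $\ve\to0$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{ratio} for $\ga<2$]
Suppose that $\la_j/e\to0$ for some $j$, along a sequence of data and times with $\ve\to0$. Then $\xi\to q$. Along a subsequence, $\la/e\to\hat\ell$ with $\hat\ell_j=0$, and $w/e\rightharpoonup\hat z$ in $H_0^1$. Moreover
$$v/e\to\hat V=\alpha\sum\hat\ell_iG(\cdot,q_i)+\hat z\quad\text{in }L^{\ga+1}.$$
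Thus $\hat V\ge0$, and $J_1\|\hat V\|_{\ga+1}^2\ge2$ by Lemma \ref{quot}.

Since $\hat z$ is fixed and the bubbles concentrate, $\int\Theta^4\hat z^2\to0$ and $\Lambda_{il}(\hat z)\to0$ for all $i,l$. By \eqref{Lam} and Lemma \ref{coerc},
$$\Q(w/e)=\|\hat z\|^2+\Q(w/e-\hat z)+o(1)\ge\|\hat z\|^2-o(1).$$
Then \eqref{e1} gives $\kappa\ip{M(q)\hat\ell}{\hat\ell}+\|\hat z\|^2\le2$. Hence $J(\hat\ell,\hat z)\le J_1<J_0$, which is impossible because $\hat\ell_j=0$.
\end{proof}

\subsection{The case $\frac13<m\le\frac12$}
Here $2\le\ga<3$. Define
\begin{equation}\label{cg}
c_2=16\pi\alpha^3,\qquad c_\ga=\ga\int_{\R^3}U^{\ga-1}(Z^0)^2\ \ (\ga>2),\qquad\N(r)=c_\ga\int_0^r\omega(s)\frac{ds}s.
\end{equation}

\begin{lemma}\label{reduced}
Fix $c_0>0$. If $\la_j\ge c_0e$ on $(s,t)$, then
$$\N(\la_j(t))-\N(\la_j(s))=-\kappa\int_s^t\la_j(M\la)_j\,d\tau+o\big(\omega(e(s))\big)\quad\text{as }e(s)\to0.$$
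\end{lemma}

\begin{proof}
Let $\Phi=\int_\Omega(u-U_j^\ga)PZ_j$. Then
$$\dot\Phi=\ip{S(v)}{PZ_j}-\ga\int_\Omega U_j^{\ga-1}\,\partial_tU_j\,PZ_j+\int_\Omega(u-U_j^\ga)\,\partial_tPZ_j.$$
Direct integration gives $\ga\int_\Omega U_j^{\ga-1}Z_j^2=c_\ga\omega(\la_j)+O(\la_j^{\ga+1})$. The function $U_j^{\ga-1}Z_j\nabla_{\xi_j}U_j$ is odd about $\xi_j$. Also $PZ_j=Z_j+O(\la_j)$ and $\int_\Omega U_j^\ga\lesssim\la_j^\ga$. Finally, $|\partial_tPZ_j|\lesssim|\mathbf m_j|U_j$ by the maximum principle. Therefore
\begin{equation}\label{Phi}
\frac d{dt}\big(\Phi+\N(\la_j)\big)=\ip{S(v)}{PZ_j}+O(|\mathbf m_j|I),\qquad|\Phi|\lesssim I,
\end{equation}
where $I=e^{\ga+1}+\int_\Omega|u-U_j^\ga|U_j$.

To estimate $I$, use
$$|u-U_j^\ga|\lesssim U_j^{\ga-1}|v-U_j|+|v-U_j|^\ga,\qquad|v-U_j|\lesssim|w|+\la_j+\sum_{i\ne j}U_i.$$
The centers are separated and $\ga<3$, so $I\lesssim e^{\ga+1}+\int U_j^\ga|w|$. If $\ga=2$, the last integral is at most $\|U_j\|_{12/5}^2\|w\|_6\lesssim e^3$. If $\ga>2$, it is at most $\|U_j\|_{\ga+1}^\ga\|w\|_{\ga+1}$. In both cases
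$$I\lesssim e^{5-\ga+\sigma_1},\qquad\sigma_1=\frac{2\ga-4}{\ga+1}.$$
Thus $I=o(\omega(e))$; for $\ga=2$ the gain is the logarithm in $\omega$. By \eqref{modeq}, the assumption $\la_j\ge c_0e$, and \eqref{int1},
$$\int_s^t|\mathbf m_j|I\,d\tau\le C(c_0)\,e(s)^{\frac{5-\ga}2+\sigma_1}\,\omega(e(s))^{1/2}=o\big(\omega(e(s))\big).$$
Integrate \eqref{Phi} and use \eqref{e3}. The error in \eqref{e3} contributes $o(\omega(e(s)))$ by \eqref{int2}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{ratio} for $\ga\ge2$]
Choose $c_0>0$ so small that $\la_j(0)\ge2c_0e(0)$ for all $j$, and that
\begin{equation}\label{sign}
\la_j\le2c_0e\quad\Longrightarrow\quad\la_j(M\la)_j\le C\|w\|^2.
\end{equation}
This is possible. If $\|w\|\ge|\la|$, the conclusion of \eqref{sign} is obvious. Otherwise $e\lesssim|\la|$, so the hypothesis gives $\la_j\lesssim c_0|\la|$. This cannot happen for $k=1$. For $k\ge2$ it gives $(M\la)_j\le0$, because the off-diagonal entries of $M$ are negative.

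Suppose that $\la_j<c_0e$ at some time. Let $t$ be the infimum of such times, and let $s=\sup\{\tau\le t:\la_j(\tau)\ge2c_0e(\tau)\}$. Since $\la_j$ is continuous and $e$ is nonincreasing,
$$\la_j(s)\ge2c_0e(s),\qquad\la_j(t)\le c_0e(t)\le c_0e(s),$$
and $c_0e\le\la_j\le2c_0e$ on $(s,t)$. Lemma \ref{reduced}, \eqref{sign} and \eqref{int2} give
$$\N(2c_0e(s))-\N(c_0e(s))\le\N(\la_j(s))-\N(\la_j(t))\le o\big(\omega(e(s))\big).$$
The left side is at least a fixed multiple of $\omega(e(s))$. This is a contradiction for small $\ve$.
\end{proof}

\section{Proof of Theorem \ref{thm1}: the topological argument}\label{s7}

\subsection{Selection of the initial datum}
Fix a small $\ve$. We claim that if $|X_i(s)|>\frac12$ for some $s<T_*$, then $X_i$ keeps its sign on $[s,T_*)$. Recall that $|\la|\asymp e$ by Proposition \ref{ratio}.

A component of $\xi-q$ with $|X_i(s)|>\frac12$ has size at least $c\,e(s)^{1/2}$ at time $s$. By \eqref{int1} it later changes by at most $Ce(s)$. For a component $a_j$ we have $|a_j(s)|\ge c\,e(s)^{3/2}$. By \eqref{modeq}, after time $s$ the function $|a_j|$ increases whenever $|a_j|\ge Ce(s)^2$. This proves the claim.

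For $1\le i\le4k$ define
$$O_i^\pm=\big\{\mathbf b\in\mathcal B:\ \pm X_i(t)>\tfrac12\text{ for some }t<T_*(\mathbf b)\big\}.$$
These sets are relatively open, by continuous dependence. By the claim, $O_i^+\cap O_i^-=\emptyset$. Since $X(0)=\mathbf b+o(1)$, the set $O_i^\pm$ contains the face $\{\mathbf b_i=\pm1\}$. The continuous function
$$f_i(\mathbf b)=\dist(\mathbf b,\mathcal B\setminus O_i^+)-\dist(\mathbf b,\mathcal B\setminus O_i^-)$$
is positive on $O_i^+$ and negative on $O_i^-$. By the Poincar\'e--Miranda theorem, the $f_i$ have a common zero. We fix this $\mathbf b$. Then $\max_i|X_i|\le\frac12$ on $[0,T_*)$.

We have $T_*=T$. Otherwise $v$ is bounded on $[0,T_*]$, so the $\la_j$ are bounded below and the parameters have a limit point as $t\to T_*$. Since $\delta\lesssim\ve\ll\delta_1$ and $\max|X_i|\le\frac12$, the open conditions that define $T_*$ would hold beyond $T_*$. By \eqref{int1}, $T\lesssim\omega(\ve)/\ve^2$. Thus $T$ is finite, and it is small with $\ve$.

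\subsection{Completion of the proof}
From now on the constants may depend on the solution.

\medskip

{\bf Blow-up.} Let $T/2<t<T$ and $K=C/e(t)$. For large $C$ we have $K^{\ga-5}\le T/2$, and $\Theta\le K$ on $[0,t]$ by Proposition \ref{ratio}. Then $(v-K)_+\le|w|$ on $[0,t]$, and Lemma \ref{reg}(b) gives $\|v(t)\|_\infty\lesssim1/e(t)$. Since $v$ is unbounded, $e(t)\to0$ as $t\nearrow T$. The bound on $X$ then shows that $\xi(t)\to q$, and \eqref{int1} gives $|\xi-q|\lesssim e$.

Since $\tilde v_j\to U$ in $L^6(B_1(0))$, the maximum of $v$ on $B_{\la_j^2}(\xi_j)$ is at least $c/\la_j$. So every $q_j$ is a blow-up point, and $\|v(t)\|_\infty\asymp1/e(t)$.

\medskip

{\bf The rate.} We have $A^2\asymp\omega(e)$. The upper bound is in \eqref{vnorm}. For $\ga<2$ the lower bound is Lemma \ref{quot}. For $\ga\ge2$ it follows from $\|v\|_{\ga+1}\ge\|U_1\|_{\ga+1}-Ce$, since $e^{\ga+1}=o(\omega(e))$. As $A(t)\to0$, \eqref{CS} and \eqref{energy} give
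\begin{equation}\label{lower}
A(t)^2\lesssim\Big(\int_t^TD^{1/2}\Big)^2\le(T-t)\,e(t)^2.
\end{equation}
Together with \eqref{int1}, this yields $T-t\asymp\omega(e)/e^2$, that is, $e\asymp\la_0$. This proves (i) and (ii).

\medskip

{\bf Extinction.} Let $\mathcal K\subset\overline\Omega\setminus\{q_1,\dots,q_k\}$ be compact. In a neighborhood of $\mathcal K$ we have $\Theta\to0$ uniformly. By Lemma \ref{reg}(b) with a fixed large $K$, the solution is bounded in a smaller neighborhood. Fix $h>0$ and apply Lemma \ref{reg}(a) at $(x,t)$, with $x\in\mathcal K$ and $r^2=T-t$. For $t$ close to $T$, we have $|w|>h/2$ on $\{v>h\}\cap Q_r$. Also $\|w\|_6\lesssim\la_0\lesssim r^2$ at the times in $Q_r$. Hence
$$|\{v>h\}\cap Q_r|/|Q_r|\le C(h)\,r^9\to0.$$
So $\limsup_{t\to T}\max_{\mathcal K}v\le h$ for every $h>0$. This proves (iii) and identifies the blow-up set.

\medskip

{\bf The constant.} Let $k=1$, $\ga\ge2$ and $H_0=H(q_1,q_1)$. Let the upper endpoint in Lemma \ref{reduced} tend to $T$. We get
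$$\N(\la_1(t))=(1+o(1))\,\kappa H_0\int_t^T\la_1^2.$$
Define $\hat\la$ by $\N(\hat\la(t))=\kappa H_0\int_t^T\la_1^2$. Then $\hat\la/\la_1\to1$, and differentiation gives
$$c_\ga\,\omega(\hat\la)\,\hat\la^{-3}\,\frac{d\hat\la}{dt}=-\kappa H_0(1+o(1)).$$
Integrating up to $T$, we conclude that
\begin{equation}\label{constant}
\lim_{t\nearrow T}\frac{\la_1(t)}{\la_0(t)}=
\begin{cases}
H_0/(4\alpha)&\text{if }\ga=2,\\[2pt]
\big((3-\ga)\kappa H_0/c_\ga\big)^{\frac1{3-\ga}}&\text{if }2<\ga<3,
\end{cases}
\end{equation}
with $c_\ga$ as in \eqref{cg}. This proves (iv) and completes the proof of Theorem \ref{thm1}.\qed

\begin{remark}
Within the superlinear range $m>\frac15$, the condition $\frac13<m<1$ is necessary for solutions of this kind. For $m\ge1$, (iii) fails by comparison with the equation without a source. Let $\frac15<m\le\frac13$, so that $3\le\ga<5$. Suppose that \eqref{form} holds with $\la\to0$, $\xi\to q$ and $\|w\|\lesssim|\la|$ as $t\nearrow T<\infty$. Then \eqref{e1} and \eqref{lower} remain valid, and the cores give $A^2\gtrsim|\la|^{5-\ga}$. Hence $|\la|^{3-\ga}\lesssim T-t$, which is impossible.
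\end{remark}

\section{Proof of Theorem \ref{thm2}: threshold solutions}\label{s8}

\subsection{Sequences with small dissipation}
Fix $\vartheta$ with $\frac12\max\{3-\ga,\ga-1\}<\vartheta<1$. Then $r^4/\omega(r)\gtrsim r^{2\vartheta}$ for small $r$.

\begin{prop}\label{PS}
Let $0\le v_n\in H_0^1\cap C(\overline\Omega)$ be bounded in $H_0^1$, with $S(v_n)=v_n^{\beta-1}g_n$ and $D_n:=\ga^{-1}\|g_n\|_2^2\to0$. Assume that $\Omega$ is a ball and the $v_n$ are radial, or that $\Omega$ is star-shaped and $\sup_nE(v_n)<2E_*$. Then, along a subsequence, $E(v_n)\to kE_*$ with $k\in\{0,1\}$, and
$$D_n\gtrsim|E(v_n)-kE_*|^\vartheta.$$
\end{prop}

\begin{proof}
We drop the index $n$. By H\"older's inequality, $S(v)\to0$ in $L^{6/5}$, so we have a nonnegative Palais--Smale sequence. By Pohozaev's identity there is no positive steady state. Struwe's theorem \cite{Struwe} and \cite{CGS} then give, along a subsequence,
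$$v=\sum_{j=1}^kU_{\la_j,\xi_j}+o(1)\quad\text{in }\dot H^1(\R^3),\qquad E(v)\to kE_*.$$
Here $k\ge0$, $\xi_j\in\Omega$, $\la_j^2/\dist(\xi_j,\partial\Omega)\to0$, and the bubbles are asymptotically orthogonal.

\medskip

{\bf Step 1: $k\le1$.} Only the radial case needs a proof. Let the ball be centered at $0$. Radial functions satisfy $|\phi(x)|\lesssim|x|^{-1/2}\|\nabla\phi\|_{L^2}$. Hence $|\xi_j|\lesssim\la_j^2$, and by symmetry we may take $\xi_j=0$ and $\la_1\ll\la_2\ll\cdots$.

Suppose that $k\ge2$, and rescale so that $\la_2=1$. This multiplies $D$ by $\la_2^{5-\ga}$, so still $D\to0$. The function $h(r)=rv(r)$ satisfies $h(0)=0$ and
$$h''=-r^{-4}h^5+rS(v),\qquad\int_0^2r|S(v)|\,dr\lesssim D^{1/2}\Big(\int_0^2r^{-\frac{\ga-1}2}dr\Big)^{1/2}\to0,$$
where we used $\ga<3$. Thus $h'(r)\ge h'(s)-o(1)$ for $r\le s\le2$. Since $h(2)-h(1)\to2U(2)-U(1)>0$, there is $c>0$ such that
$$h'\ge2c,\qquad v=h/r\ge h'/2\ge c\qquad\text{on }(0,1].$$
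The Pohozaev function $\Pi=\frac12(rh'^2-hh')+\frac16r^{-3}h^6$ satisfies $\Pi(0)=0$ and $\Pi'=(rh'-h/2)\,rS(v)$. On $(0,1]$, $h$ is increasing and $0\le rh'\le2h$. Hence $|\Pi|\le o(1)\,h$ there.

The function $r^{1/2}v(r)$ tends to $U(1)$ at $r=\la_1^2$ and at $r=1$, and it tends to $0$ at $r=\la_1$. So it has an interior minimum on $[\la_1^2,1]$, at which $h'=h/(2r)$ and $r^{1/2}v=o(1)$. At that point
$$\frac\Pi h=-\frac v8\Big(1-\frac43r^2v^4\Big)\le-\frac c9,$$
a contradiction.

\medskip

{\bf Step 2: $k=0$.} Here $\|v\|\to0$, so $\|v\|^2\lesssim|\ip{S(v)}v|\lesssim D^{1/2}\|v\|^\beta$. Hence $D\gtrsim\|v\|^{3-\ga}\gtrsim|E(v)|^\vartheta$.

\medskip

{\bf Step 3: $k=1$.} We repeat the proof of Proposition \ref{loj}, now allowing the center to approach $\partial\Omega$. Let $U_1=U_{\la,\xi}$ be a bubble closest to $v$ in $\dot H^1(\R^3)$. Put
$$d=\dist(\xi,\partial\Omega),\quad\tau=\la^2/d,\quad\varphi=U_1-PU_1,\quad w=v-PU_1,\quad r^2=\tau+\|w\|^2.$$
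Then $r\to0$, $\la\lesssim r$, and $0\le\varphi\le\min\{U_1,\alpha\la/d\}$ in $\R^3$. The upper bounds in \eqref{norms} hold uniformly in $\xi\in\Omega$. They show that the left side of \eqref{err} is $O(\tau)$ and that $E(PU_1)=E_*+O(\tau)$. Hence $|E(v)-E_*|\lesssim r^2$. They also give \eqref{vnorm} with $r$ in place of $e$.

The choice of $U_1$ gives $\int U^4Z^l\tilde w=\int U^4Z^l\tilde\varphi=O(\tau)$. Moreover,
$$\|w\|\lesssim\|\Delta w+5U_1^4w\|_{H^{-1}(\Omega)}+\sum_l\Big|\int U^4Z^l\tilde w\Big|.$$
Indeed, otherwise $\tilde w/\|w\|$ converges weakly along a subsequence to an element of the kernel of $\Q_0$ that is orthogonal to all $U^4Z^l$, hence to $0$. Testing with $w$ then gives $\|w\|^2=o(\|w\|^2)$. It follows that
$$\|w\|\lesssim\|S(v)\|_{6/5}+\tau\lesssim D^{1/2}r^{\beta-1}+r^2.$$

Next, $S(PU_1)PZ_1=-5U_1^4Z_1\varphi+O(U_1^4\varphi^2)$. The mean value property of $\varphi$ on $B_d(\xi)$ gives
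$$\ip{S(v)}{PZ_1}=-4\pi\alpha\la\,\varphi(\xi)+O(\tau^2+\|w\|^2).$$
By the maximum principle and the smoothness of $\Omega$, we have $\varphi(\xi)\ge\frac\alpha2\la H(\xi,\xi)\gtrsim\la/d$. So $\tau\lesssim D^{1/2}\omega(r)^{1/2}+\|w\|^2$. Combining the two bounds, we get $r^2\lesssim D^{1/2}\omega(r)^{1/2}$. Hence $D\gtrsim r^{2\vartheta}\gtrsim|E(v)-E_*|^\vartheta$.
\end{proof}

\subsection{Completion of the proof}
Every solution satisfies
\begin{equation}\label{virial}
\frac\ga{\ga+1}\frac d{dt}A^2=\ip{S(v)}v=-2E(v)+\frac23\|v\|_6^6\ge-2E(v)+c\,(A^2)^{\frac6{\ga+1}}.
\end{equation}
So a solution with negative energy at some time blows up in finite time. For a global solution, $E\ge0$ and $A$ is bounded.

\medskip

{\bf Global solutions vanish.} Let $v=u_\theta^m$ be global, and let $E_\infty=\lim_{t\to\infty}E(v(t))$. By \eqref{virial} and $|\ip{S(v)}v|\le(\ga D)^{1/2}A$, the solution is bounded in $H_0^1$ on the set of times where $D\le1$. There is $c>0$ such that
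$$D\ge c\,(E(v)-E_\infty)^\vartheta\quad\text{for a.e.\ large }t.$$
Otherwise we could find times $t_n\to\infty$ with $D(t_n)<\frac1n(E(v(t_n))-E_\infty)^\vartheta$, contrary to Proposition \ref{PS}. Since $\vartheta<1$, \eqref{energy} shows that $E(v)=E_\infty$ after a finite time. From then on $v$ is a steady state, hence zero.

\medskip

{\bf The threshold.} Let $-\Delta\psi=1$ in $\Omega$ and $\psi=1$ on $\partial\Omega$. Small multiples of $\psi$ are supersolutions, so uniformly small data give global solutions. Consider the set of $\theta>0$ for which $u_\theta$ is global. It is an interval by comparison, and it contains all small $\theta$. It is bounded, since $E(\theta\phi)<0$ for large $\theta$. It is open by Lemma \ref{dep}, because global solutions vanish in finite time. So it equals $(0,\theta^*)$, and $v=u_{\theta^*}^m$ blows up at a finite time $T$.

\medskip

{\bf The type.} Suppose that $E(v(t_0))<0$ for some $t_0<T$. Then $E((1-\ve)v(t_0))<0$ for a small $\ve$. By Lemma \ref{dep} and comparison, some $u_\theta$ with $\theta<\theta^*$ blows up, which is false. Therefore $E(v)\ge0$ and $\int_0^TD<\infty$.

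Suppose now that the blow-up is of Type I, that is, $v\le C(T-t)^{-1/(5-\ga)}$. Choose $(x_n,t_n)$ with
$$L_n=v(x_n,t_n)=\max_{\overline\Omega\times[0,t_n]}v\to\infty,$$
and rescale by \eqref{scaling}. The rescaled solutions satisfy $v_n(0,0)=1$ and
$$v_n(\cdot,s)\le\min\{1,\,C|s|^{-1/(5-\ga)}\}\quad\text{for }s<0.$$
Fix $R>1$ so that $v_n(\cdot,-R)\le\frac14$. By Lemma \ref{reg}(a), $|\{v_n>\frac12\}\cap Q_1|\ge c$. Hence $\int_{-R}^0\int|\partial_sv_n^\beta|^2\,dy\,ds\ge c'>0$. By scale invariance, this integral is a constant multiple of the integral of $D$ over $(t_n-RL_n^{\ga-5},t_n)$, which tends to zero. This contradiction completes the proof of Theorem \ref{thm2}.\qed

\end{document}
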